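\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\oo}{\otimes}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

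\title[$G$-finite functions on irreducible prehomogeneous spaces]{The $b$-functions of $G$-finite functions on all irreducible prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $G$-finite functions on a prehomogeneous vector space are algebraic functions that generalize its semi-invariants. L\H{o}rincz classified them, and found the Bernstein--Sato polynomials of distinguished ones, on the irreducible reduced spaces other than the space of quadruples of $5\times5$ skew-symmetric matrices. We settle this remaining case: we list all of its witness representations and determine their Bernstein--Sato polynomials, which have degree $40$. We also pass from distinguished functions to arbitrary weights and monodromy. On every irreducible prehomogeneous vector space, reduced or not, we express the determinant of the matrix $b$-function of each isotypic component in terms of weights and roots. For a component of multiplicity one, this determinant is the Bernstein--Sato polynomial.
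\end{abstract}

\maketitle

\section*{Introduction}

Let a reductive group $G$ act on a vector space $X$ with a dense orbit, and let $\G$ be the component group of the generic stabilizer. An analytic function on a domain of $X$ is $G$-finite if its translates under the enveloping algebra form a finite dimensional rational $G$-module. These functions were introduced by L\H{o}rincz \cite{lor}. They are algebraic, with monodromy factoring through $\G$. Those that span a so-called witness representation satisfy Sato's equation
\[
f^*(\partial)\, f^{s+1}h=b_h(s)\,f^sh,
\]
where $f$ is the basic semi-invariant, and they yield presentations of the simple equivariant $\D$-modules with full support. Polynomials of this kind are used in \cite{ly} to describe filtrations of $\D$-modules along $f$.

Among the irreducible reduced spaces of Sato and Kimura \cite{saki}, six carry $G$-finite functions that are not built from polynomials and powers of $f$. For five of them, witness representations and their polynomials $b_h(s)$ were found in \cite[Section 4]{lor}, largely by computer. The sixth is $\C^4\oo\bigwedge^2\C^5$, where $\G=S_5$ and $\deg f=40$, and it was left open. The $b$-function of $f$ itself is known there from the microlocal work of Ozeki and Yano \cite{ozeki,yano}. To our knowledge, no $b_h(s)$ has been determined for the five representations of $S_5$ of dimension greater than one. Over finite fields, Kazhdan and Polishchuk \cite{kp} proved a functional equation twisted by any representation of $\G$, without identifying the characters that play the role of the roots.

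We improve on the classification of \cite{lor} in two ways. First, we complete it. Theorem \ref{thm:quintic} lists all the witness representations on $\C^4\oo\bigwedge^2\C^5$ together with their Bernstein--Sato polynomials. For instance, the standard representation of $S_5$ gives
\[
(s+1)^8\big(s+\tfrac32\big)^8\Big[\big(s+\tfrac34\big)\big(s+\tfrac54\big)\big(s+\tfrac56\big)\big(s+\tfrac76\big)\Big]^4\prod_{k\in\{11,13,14,16,17,19,22,23\}}\big(s+\tfrac{k}{15}\big).
\]

Second, we remove the restriction to witness representations. For any representation $V$ of $G$ and any irreducible representation $\chi$ of $\G$, Sato's equation holds with a square matrix in place of $b_h(s)$. Theorems \ref{thm:product} and \ref{thm:all} give a formula for its determinant $b_{V,\chi}(s)$, for all $V$ and $\chi$, on every irreducible prehomogeneous vector space. If the matrix has size one, this is the Bernstein--Sato polynomial. For larger matrices we compute the determinant only, and not the Bernstein--Sato polynomials of the individual functions.

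The formula is proved in Section \ref{sec:product}. Its model is Jantzen's evaluation of contravariant forms prime by prime \cite[II.8]{jan}, which we combine with the duality for Zuckerman functors of Enright and Wallach \cite{ew}. It is too large to evaluate by hand in dimension $40$, so Theorem \ref{thm:quintic} has a separate proof, based on two results of Section \ref{sec:finite}. One says that the roots modulo $\Z$ obey congruences governed by the $\ell$-blocks of $\G$. The link between roots and monodromy that we use for this comes from Loeser--Sabbah \cite{ls} (see also \cite{dg}), and the block argument is that of Brou\'e's perfect characters \cite{broue}. The other result computes the second moment of the roots. In dimension $40$ this moment turns out to be the least that the congruences allow, and this determines every root. Arguments that recover a $b$-function from partial information on its roots were used for semi-invariants by Ukai \cite{ukai}. Our proof takes the $b$-function of $f$ as an input, and needs no machine computation.

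\section{$G$-finite functions and their $b$-functions}\label{sec:prelim}

Throughout, $X$ is a complex vector space of dimension $n$, and $G\subset\GL(X)$ is a connected reductive group that contains the scalars and has a dense orbit $O=Gx_0\cong G/H$. We put $\G=H/H^0$ and write $\Lambda(\G)$ for its set of irreducible representations. We assume that the divisorial part $D$ of $X\setminus O$ is not empty; otherwise all $G$-finite functions are polynomials. Let $f$ be a reduced equation of $D$, with $f(gx)=\sigma(g)f(x)$, and let $f^*\in\C[X^*]$ be the dual semi-invariant. The function $f\cdot f^*(d\log f)$ is a non-zero constant \cite[Section 2.3]{preh}, which we normalize to be $1$.

By \cite[Corollary 3.2, Lemma 3.7]{lor}, the algebra of $G$-finite functions is
\[
\mc G=\C[G/H^0]=\bigoplus_{\chi\in\Lambda(\G)}\mc S^\chi(*D)\oo\chi .
\]
Here $\G$ acts by right translations, differential operators act through the covering $G/H^0\to O$, and $\mc S^\chi$ is the simple equivariant $\D_X$-module with monodromy $\chi$.

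Let $V$ be a finite dimensional rational representation of $G$. Each $v\in V^{H^0}$ gives a multivalued covariant $h_v(gx_0)=gv$, and this identifies $V^{H^0}$ with $(V\oo\mc G)^G$. The operator $f^{-s}f^*(\partial)f^{s+1}$ commutes with $G\times\G$. Hence there is a monic polynomial $\mathbf b_V(s)\in\End_\G(V^{H^0})[s]$ of degree $\deg f$ such that
\begin{equation}\label{eq:sato}
f^*(\partial)\,f^{s+1}h_v=f^s\,h_{\mathbf b_V(s)v}.
\end{equation}
For polynomial covariants, such matrices appear in the work of F. Sato \cite{fsato}.

\begin{definition}
We write $b_{V,\chi}(s)$ for the determinant of $\mathbf b_V(s)$ on $\Hom_\G(\chi,V^{H^0})$. For a virtual representation $\theta=\sum_\chi r_\chi\chi$, we put $b_{V,\theta}=\prod_\chi b_{V,\chi}^{r_\chi}$.
\end{definition}

When $V$ and $\chi$ are trivial we get the usual $b$-function $b_f$. If $\epsilon$ is a character of $G$ with $\epsilon^m=\sigma^j$, then its covariant is $f^{j/m}$, so that
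\begin{equation}\label{eq:twist}
b_{V\oo\epsilon,\,\chi\oo\epsilon}(s)=b_{V,\chi}(s+j/m).
\end{equation}

We need the following facts from \cite{lor}, where $V$ is irreducible.
\begin{itemize}
\item[(F1)] If $\chi$ occurs once in $V^{H^0}$, then $b_{V,\chi}$ is the Bernstein--Sato polynomial along $D$ of every non-zero function in the $V^*$-isotypic component of $\mc S^\chi(*D)$ \cite[Theorem 2.18]{lor}.
\item[(F2)] $V^*$ is a \emph{witness representation} for $\mc S^\chi$ if and only if $V^{H^0}\cong\chi$ and $V^*$ occurs in $\mc S^\chi$ \cite[Lemmas 3.6, 3.7, Definition 3.8]{lor}.
\item[(F3)] If $X\setminus O=D$ is irreducible and $V^{H^0}\cong\chi$, then $b_{V^*,\chi^*}(s)=\pm b_{V,\chi}(-s-1-n/\deg f)$ \cite[Corollary 3.14]{lor}.
\end{itemize}

\section{A product formula}\label{sec:product}

\subsection{The statement}

Let $T\subset G$ be a maximal torus, $\Phi$ the set of roots, and $\mu_1,\dots,\mu_n$ the weights of $X$. Take a rational cocharacter $\nu$ of $T$ that vanishes on no root and on no $\mu_i$. If $\mu$ is a root or a weight of $X$, let $|\mu|$ be whichever of $\pm\mu$ is positive on $\nu$. The roots that are positive on $\nu$ define a Borel subgroup $B$, and the weights that are positive on $\nu$ define a $B$-stable subspace $U\subset X$. Put
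\[
\mc B_\nu=\{gB\in G/B: x_0\in gU\},\qquad \theta_\nu=\sum_j(-1)^jH^j(\mc B_\nu,\C).
\]
The group $H$ acts on $\mc B_\nu$, so $\theta_\nu$ is a virtual representation of $\G$. If $U=X$, it is a positive multiple of the trivial one. Consider the condition
\begin{itemize}
\item[$(*)$] every $F\in\C[X\times X^*]$ that satisfies $F(gz)=\sigma(g)^mF(z)$ for some $m>0$ vanishes at all $(x,\xi)$ with $f(x)=0$ and $\xi(\lie x)=0$.
\end{itemize}
The vanishing always holds when $\xi=0$, since $F(x,0)$ is a constant multiple of $f(x)^m$.

\begin{definition}
We call $\nu$ admissible if either $U=X$, or $O=X\setminus D$ and $(*)$ holds.
\end{definition}

Write $\CT$ for the coefficient of $e^0$ in a formal character of $T$. For integers $k\geq1$ and $s\geq1$, define
\begin{multline}\label{eq:exponent}
m_{V,\nu}(k,s)=\CT\Big[\,e^{-(s+1)\sigma}(1-e^\sigma)\,\ch V^*\cdot\frac{\prod_{\alpha\in\Phi}(1-e^\alpha)}{\prod_{i=1}^n(1-e^{\mu_i})}\\
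\cdot\Big(\sum_{i=1}^ne^{k|\mu_i|}-\sum_{\alpha\in\Phi}e^{k|\alpha|}\Big)\Big],
\end{multline}
where $(1-e^{\mu_i})^{-1}$ is expanded in powers of $e^{|\mu_i|}$. Pairing the exponents with $\nu$ shows that this integer is zero unless $k=O(s)$.

\begin{theorem}\label{thm:product}
Let $\nu$ be admissible and let $V$ be any finite dimensional rational representation of $G$. There is an integer $N\geq1$ such that, for all sufficiently large integers $s$,
\begin{equation}\label{eq:product}
b_{V,\theta_\nu}(s)=\prod_{k\geq1}k^{\,m_{V,\nu}(k,s)}\qquad\text{up to a unit of }\Z[1/N].
\end{equation}
This determines $b_{V,\theta_\nu}$. Its zeros and poles are rational, and its order at $a\in\Q$ is
\[
\sum_{j\geq1}m_{V,\nu}(jp,s_p)
\]
for every sufficiently large prime $p$, where $s_p$ is the integer in $[p,2p)$ congruent to $a$ modulo $p$.
\end{theorem}

\begin{example}
For binary cubics the $e^{\mu_i}$ are $wz^3,wz,wz^{-1},wz^{-3}$, the roots give $z^{\pm2}$, and $e^\sigma=w^4$. Let $\nu$ be negative on $wz^{-3}$ only. Then $\mc B_\nu$ consists of the three roots of $x_0$. For $\ch V=w(z+z^{-1})$ and $t=s+1$, the product in \eqref{eq:product} is
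\[
\frac{t\cdot2t\cdot(2t+1)\cdot6t\cdot(6t+3)}{3t}=48\,(s+1)^2\big(s+\tfrac32\big)^2,
\]
in agreement with \cite[Proposition 4.3]{lor}.
\end{example}

\subsection{Integral cohomology}

We choose split forms of $G,B,T,X,V,f,f^*$ over $R=\Z[1/N]$, with a basis of weight vectors in $X$. The integer $N$ will be enlarged finitely many times, always independently of $s$.

Let $p\nmid N$ be a prime. For a finite complex $C$ of $R$-modules with finite cohomology groups, put $v_p(C)=\sum_j(-1)^jv_p(|H^j(C)|)$. If $\phi$ is a map between complexes that are free of finite total rank, and $\phi\oo\Q$ is a quasi-isomorphism, put $v_p(\phi)=v_p(\operatorname{cone}\phi)$. This number is additive under composition and unchanged by transposition. For an endomorphism $\phi$ it is the valuation of $\prod_j\det(\phi\mid H^j\oo\Q)^{(-1)^j}$.

We call a $B$-module \emph{bounded} if, for every $c$, the sum of its weight spaces with $\langle\nu,\cdot\rangle\geq c$ is free of finite rank. Let $B_u$ be the unipotent radical of $B$ and $\mf n$ its Lie algebra. We write $C(\mf b,T;M)=(\bigwedge^\bullet\mf n^*\oo M)^T$ for the relative Chevalley--Eilenberg complex. Over $\Q$ it computes the cohomology of $B$. The next lemma measures the discrepancy over $R$.

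\begin{lemma}\label{lem:borel}
Let $M$ be a finite complex of bounded $B$-modules whose hypercohomology $H^\bullet(B,M)$ vanishes. Then $C(\mf b,T;M)$ has finite cohomology, and
\[
v_p\big(C(\mf b,T;M)\big)=-\sum_{k\geq1}v_p(k)\,\CT\Big[\ch M\cdot\prod_{\alpha>0}(1-e^{-\alpha})\cdot\sum_{\alpha>0}e^{-k\alpha}\Big],
\]
where $\ch M$ is the alternating sum of the characters of the terms.
\end{lemma}

\begin{proof}
Put $M_0=M$, $I^q=\Ind_T^BM_q=R[B_u]\oo M_q$ and $M_{q+1}=I^q/M_q$. This gives a resolution $I^\bullet$ of $M$ by $B$-acyclic modules, and
\[
\sum_q(-1)^q\ch M_q=\ch M\cdot\prod_{\alpha>0}(1-e^{-\alpha}).
\]
For large $q$ all weights of $I^q$ are negative on $\nu$, so that $C(\mf b,T;I^q)=0$. Therefore $C(\mf b,T;M)$ is quasi-isomorphic to the finite total complex of $C(\mf b,T;I^\bullet)$. The subcomplex $(I^\bullet)^B$ is exact by assumption. The quotient by it is filtered by the complexes $((\Omega^\bullet/R)\oo M_q)^T[-q]$, where $\Omega^\bullet$ is the de Rham complex of $B_u$ over $R$.

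As a $T$-scheme, $B_u$ is the product of its root subgroups. Hence
\[
\Omega^\bullet\cong\bigotimes_{\alpha>0}\Big(R\oplus\bigoplus_{k\geq1}\big[R\xrightarrow{\,k\,}R\big]\,e^{-k\alpha}\Big),
\]
with the two-term complexes in degrees $0,1$. Each of them has $v_p=-v_p(k)$. A tensor product of two or more has $v_p=0$, because up to shift it is the cone of an endomorphism of a complex with finite cohomology. Adding the contributions gives the formula.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $E$ be a finitely generated graded $G$-equivariant module over $S=R[X\times X^*]$. Assume that every semi-invariant $F$ as in $(*)$ vanishes on the support of $E_\C$. After enlarging $N$, we have $H^\bullet(G,E\oo\sigma^s)=0$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
The space $\bigoplus_{s\geq0}(E_\C\oo\sigma^s)^G$ is a finite module over the finitely generated algebra $\bigoplus_{s\geq0}(S_\C\oo\sigma^s)^G$, and the elements of positive degree $s$ act nilpotently on it. So it vanishes in large degrees. The $R$-torsion of $E$ is killed by one integer, which we invert. This settles $H^0$.

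Choose a finite equivariant resolution of $E_\Q$ by modules $V_j\oo S_\Q$, with $V_j$ finite dimensional. After enlarging $N$, it is defined and exact over $R$. We may also assume that the $V_j$ and the exterior powers of $X\oplus X^*$ have good filtrations modulo each $p\nmid N$. Modules with a good filtration are $G$-acyclic, and they are closed under tensor products and cokernels of injections \cite[II.4.13--4.21]{jan}. Induction on the degree, using the Koszul complex, shows that each graded piece of $S/pS$ has a good filtration. Thus $V_j\oo S\oo\sigma^s$ is acyclic modulo each $p\nmid N$, for all $s$. The cohomology of each graded piece is finitely generated over $R$ \cite[II.B]{jan}, so this module is acyclic over $R$. It follows that $E\oo\sigma^s$ is acyclic too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}

\emph{Step 1: the complexes.} Let $x_1,\dots,x_n$ be the coordinates dual to the weight basis, let $I=\{i:\langle\nu,\mu_i\rangle>0\}$, and put $c=n-|I|$. Let $\D$ be the Weyl algebra over $R$, and
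\[
\delta=\D\Big/\Big(\sum_{i\in I}\D\partial_i+\sum_{i\notin I}\D x_i\Big).
\]
This is an integral form of the local cohomology module $\mc H^c_U(\mc O_X)$. It is a $(\lie,B)$-module, where $a\in\lie$ acts by $L_a=-\sum_i(ax)_i\partial_i$ and the generator has weight $\det(X/U)$. It has the basis $\prod_{i\in I}x_i^{k_i}\prod_{i\notin I}\partial_i^{k_i}$. So it is bounded, and
\begin{equation}\label{eq:chdelta}
\ch\delta=(-1)^c\prod_i(1-e^{-\mu_i})^{-1},\quad\text{expanded in powers of the }e^{-|\mu_i|}.
\end{equation}
Consider the relative Chevalley--Eilenberg complex
\[
C_s=\Big({\textstyle\bigwedge^\bullet}(\lie/\mf t)^*\oo V\oo\sigma^s\oo\delta\Big)^T,
\]
which is free of finite rank. The action of $\D$ on $\delta$ gives chain maps $f:C_s\to C_{s+1}$ and $f^*(\partial):C_{s+1}\to C_s$. We will compute $v_p(f^*(\partial)f)$ in two ways. Put
\[
\Psi_s=(e^\sigma-1)\,e^{s\sigma}\,\ch V\cdot\ch\delta\cdot\prod_{\alpha\in\Phi}(1-e^\alpha).
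\]

\emph{Step 2: multiplication by $f$.} We claim that, for large $s$, the map $f:C_s\to C_{s+1}$ is a rational quasi-isomorphism with
\begin{equation}\label{eq:vf}
v_p(f)=-\sum_kv_p(k)\,\CT\Big[\Psi_s\sum_{\alpha>0}e^{-k\alpha}\Big].
\end{equation}
The order filtration $F_\bullet\delta$ is $B$-stable, and $\operatorname{gr}\delta=R[U\times U^\perp]\oo\det(X/U)$. Filter $C_s$ by placing
\[
{\textstyle\bigwedge^\bullet}\mf n^*\oo{\textstyle\bigwedge^j}(\lie/\mf b)^*\oo V\oo\sigma^s\oo F_i\delta
\]
in level $i-j$. No part of the differential raises the level. Two parts survive in the associated graded complex. One is the differential of $\mf n$-cohomology. The other is the Koszul differential formed from the symbols $-\xi(ax)$ of the operators $L_a$, for $a\in\lie/\mf b$.

Multiplication by $f$ preserves the filtration. So the cone of $f$ has a finite filtration with associated graded complex $C(\mf b,T;\mc K\oo\sigma^s)$, where
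\[
\mc K=\operatorname{cone}\big(f:\mc K_0\to\mc K_0\oo\sigma\big),\qquad\mc K_0={\textstyle\bigwedge^\bullet}(\lie/\mf b)^*\oo V\oo\operatorname{gr}\delta .
\]
The cohomology of the Koszul complex $\mc K$ is supported on the points $(x,\xi)\in U\times U^\perp$ with $f(x)=0$ and $\xi(\lie x)=0$. The map $G\times_B(U\times U^\perp)\to X\times X^*$ is proper. Hence the derived induction of $\mc K$ from $B$ to $G$ has finitely many non-zero cohomology modules, each finitely generated over $S$ and supported on $G$-translates of these points. As $\nu$ is admissible, Lemma \ref{lem:vanish} applies to them. Thus $H^\bullet(B,\mc K\oo\sigma^s)=0$ for large $s$. Since
\[
\ch(\mc K\oo\sigma^s)\cdot\prod_{\alpha>0}(1-e^{-\alpha})=\Psi_s,
\]
Lemma \ref{lem:borel} proves the claim.

\emph{Step 3: the cohomology over $\C$.} Put $\widetilde U=\{(gT,x):x\in gU\}\subset G/T\times X$. Let $\mc H^j$ be the $j$-th cohomology of the global de Rham complex along the affine variety $G/T$ with coefficients in $\mc H^c_{\widetilde U}(\mc O)$. It is an equivariant $\D_X$-module. The substitution $x\mapsto g^{-1}x$ identifies this de Rham complex with $(\bigwedge^\bullet(\lie/\mf t)^*\oo\C[G]\oo\delta)^T$. Taking covariants gives
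\[
H^j(C_s\oo\C)=(V\oo\sigma^s\oo\mc H^j)^G,
\]
compatibly with $f$ and $f^*(\partial)$. By Step 2, for large $s$ we may replace $\mc H^j$ here by its localization $\mc H^j[1/f]$.

Over $O$, the map $\widetilde U\to X$ is a homogeneous fibration, and its fiber over $x_0$ is a bundle of affine spaces over $\mc B_\nu$. So $\mc H^{j+c}|_O$ is the Gauss--Manin connection with fiber $H^j(\mc B_\nu)$. This gives
\[
\mc H^{j+c}[1/f]=\big(\mc G\oo H^j(\mc B_\nu)\big)^\G
\]
when $O=X\setminus D$. The same equality holds when $U=X$, since then $\mc H^j=H^j(G/B)\oo\C[X]$. The representation $H^j(\mc B_\nu)$ is defined over $\Q$, hence self-dual. From \eqref{eq:sato} we obtain
\begin{equation}\label{eq:sdet}
\prod_j\det\big(f^*(\partial)f\mid H^j(C_s\oo\Q)\big)^{(-1)^j}=b_{V,\theta_\nu}(s)^{(-1)^c}
\end{equation}
for large $s$, all determinants being non-zero. In particular, $b_{V,\theta_\nu}\in\Q(s)$.

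\emph{Step 4: duality.} Apply Step 1 to $(X^*,f^*,V^*,-\nu)$, and call the results $\delta'$ and $C'_s$. A Chevalley involution carries these data to the original ones. So Step 2 applies to the multiplication $f':C'_s\to C'_{s+1}$ by $f^*$, and $v_p(f')=v_p(f)$.

Identify the Weyl algebra of $X^*$ with the opposite of $\D$ through $\xi_i=\partial_i$ and $\partial/\partial\xi_i=x_i$. Then $\delta'$ is a right $\D$-module, on which $a\in\lie$ acts by $-L_a$. The pairing $\delta'\times\delta\to\delta'\oo_\D\delta=R$ is $(\lie,T)$-invariant, and it makes $f'$ adjoint to $f^*(\partial)$. In the monomial bases it is diagonal, with entries $\pm\prod_ik_i!$.

Combine this pairing with the wedge product into $\bigwedge^{|\Phi|}(\lie/\mf t)^*\cong R$. There are no $T$-invariants in $\bigwedge^{|\Phi|-1}(\lie/\mf t)^*$. So the Leibniz rule gives, with the usual signs, a chain map
\[
P_s:C_s\to\Hom(C'_s,R)[-|\Phi|].
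\]
It is diagonal with the same factorial entries. The monomials with $k_i\geq k$ have character $e^{-k|\mu_i|}\ch\delta$. Therefore
\begin{equation}\label{eq:vP}
v_p(P_{s+1})-v_p(P_s)=\sum_kv_p(k)\,\CT\Big[\Psi_s\sum_ie^{-k|\mu_i|}\Big].
\end{equation}
We have $P_s\circ f^*(\partial)\circ f={}^t\!f'\circ P_{s+1}\circ f$, and $|\Phi|$ is even. Hence
\[
v_p(f^*(\partial)f)=v_p(P_{s+1})-v_p(P_s)+2v_p(f).
\]
Insert \eqref{eq:chdelta}, \eqref{eq:vf} and \eqref{eq:vP}, and replace each $e^\mu$ by $e^{-\mu}$. The result is $(-1)^c\sum_kv_p(k)\,m_{V,\nu}(k,s)$. Together with \eqref{eq:sdet}, this proves \eqref{eq:product}.

\emph{Step 5: the roots.} By \eqref{eq:product}, the primes occurring in $b_{V,\theta_\nu}(s)$ have size $O(s)$. If $q\in\Z[s]$ is irreducible of degree at least $2$, then the greatest prime factor of $q(1)\cdots q(x)$ is not $O(x)$, by a theorem of Nagell \cite{nagell}. Only finitely many primes can divide the values of two coprime polynomials at the same integer. So no such $q$ occurs in $b_{V,\theta_\nu}$. Finally, for large $p$ we have $v_p(s_p-a)=1$, the other linear factors are $p$-adic units at $s_p$, and $m_{V,\nu}(k,s_p)=0$ for $k\geq p^2$. Taking $v_p$ in \eqref{eq:product} gives the order at $a$. \qed

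\section{The case of a finite generic stabilizer}\label{sec:finite}

In this section $X$ is irreducible, $H=\G$ is finite, and $f(x)$ is the determinant of the map $\lie\to X$, $a\mapsto ax$. Thus $\deg f=n$, $\sigma=\det_X$, $O=X\setminus D$ and $\mc G=\C[G]$. The space is regular, so $d\log f$ is an equivariant isomorphism from $O$ onto $O^*=\{f^*\neq0\}$ \cite[Section 4]{saki}. Put $\xi_0=d\log f(x_0)$. Its stabilizer is $\G$, and $\xi_0(x_0)=n$.

\subsection{Congruences between roots}

\begin{prop}\label{prop:cong}
Assume that each $\chi\in\Lambda(\G)$ is the restriction of a representation $V_\chi$ of $G$. Let $E_\chi$ be the multiset of the numbers $e^{2\pi ia}$, where $a$ runs over the roots of $b_{V_\chi,\chi}$.
\begin{itemize}
\item[(a)] $E_\chi$ consists of roots of unity. It is Galois stable if the character of $\chi$ is rational.
\item[(b)] Let $\ell$ be a prime. Suppose that $\sum_\gamma\chi(\gamma)\overline{\chi'(\gamma)}\neq0$, where $\gamma$ runs over the elements of order prime to $\ell$. Then $E_\chi$ and $E_{\chi'}$ become equal when each root of unity is replaced by its prime-to-$\ell$ part.
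\end{itemize}
\end{prop}

\begin{proof}
We first realize the $E_\chi$ as monodromy eigenvalues. Consider the $\D_X$-module $\mc M=\C(s)\oo\mc G f^s$, with $G\times\G$ acting on the factor $\mc G$. It carries the bijective shift $t:m(s)f^s\mapsto m(s+1)f^{s+1}$, which commutes with $\D_X$. On $(V\oo\mc M)^G=\C(s)\oo V$, the operator $f^*(\partial)t$ is the shift followed by $\mathbf b_V(s)$. So $f^*(\partial)$ is bijective on $\mc M$.

The constant coefficient operators therefore make $\mc M$ an equivariant module over $\C[O^*]=\C[G/\G]$. Such a module is flat, and it is induced from its fiber $\mc M_0$ at $\xi_0$. Frobenius reciprocity, applied to the $V_\chi$, gives
\[
\mc M_0=\bigoplus_\chi\C(s)\oo(\chi^*\boxtimes\chi)
\]
as a representation of $\G\times\G$. On the summand indexed by $\chi$, the matrix of $t$ is the scalar $b_{V_\chi,\chi}(s)/f^*(\xi_0)$. The de Rham complex of $f^se^{-\xi_0}$ on $G$, over $\C(s)$, is the Koszul complex of the operators $\partial_i-\xi_{0,i}$ on $\mc M$. By flatness its only cohomology is $\mc M_0$, in degree $n$.

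The smooth hypersurface $\{\xi_0(gx_0)=0\}$ contributes nothing to this cohomology. Indeed, it is stable under scalars. The Lie derivative along the Euler field is null-homotopic on its twisted de Rham complex, and has invertible eigenvalues in $ns+\Z$. The complement of the hypersurface is $\C^*\times Z$, where
\[
Z=\{g\in G:\xi_0(gx_0)=1\}.
\]
There $\xi_0=u$ and $f=u^n\varphi$, with $u$ the coordinate on $\C^*$ and $\varphi=f|_Z$. The cohomology of $u^{ns}e^{-u}$ on $\C^*$ is a line, on which $t$ has matrix $\prod_{j=0}^{n-1}(ns+j)$. By the Gysin sequence and the K\"unneth formula, the cohomology of $\varphi^s$ on $Z$ is $\mc M_0$, placed in degree $n-1$, with the matrix of $t$ divided by this product.

The complex $\Omega^\bullet(Z)[s]\varphi^s$ computes the direct image of $\mc O_Z$ under $\varphi:Z\to\C^*$, where $t$ is the coordinate and $s=-\partial_tt$. Its cohomology modules are regular holonomic. For a regular holonomic module $M$ on $\C^*$, take the determinant of a matrix of $t$ on $\C(s)\oo_{\C[s]}M$, and apply $a\mapsto e^{2\pi ia}$ to its divisor. The result is the multiset of monodromy eigenvalues along a small circle minus that along a large circle \cite{ls}. (By additivity it suffices to check this for a module defined by one operator $\sum_{i=0}^ra_i(s)t^i$. The determinant is then $\pm a_0/a_r$, and $a_0,a_r$ are the indicial polynomials at $0,\infty$.)

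Let $Y_0$ and $Y_\infty$ be fibers of $\varphi$ over a point near $0$ and a point near $\infty$. The group $\G\times\G$ acts on them by left and right multiplication. Applying the above to each isotypic component, we get an equality of virtual representations of $\G\times\G\times\Z$:
\begin{equation}\label{eq:mono}
\pm\sum_\chi\chi^*\boxtimes\chi\boxtimes(E_\chi-E_\circ)=\sum_j(-1)^j\big(H^j(Y_0)-H^j(Y_\infty)\big).
\end{equation}
Here $\Z$ acts by the monodromy $\tau$, and $E_\circ$ is the set of $n$-th roots of unity. The monodromy is quasi-unipotent and defined over $\Q$, which proves (a).

For (b), fix a root of unity $\zeta$ of order prime to $\ell$. Let $Y$ be $Y_0$ or $Y_\infty$, and let $H^\bullet(Y)_\zeta$ be the sum of the generalized eigenspaces of $\tau$ whose eigenvalues have prime-to-$\ell$ part $\zeta$. We claim that $(\gamma,\gamma')\in\G\times\G$ has alternating trace zero on $H^\bullet(Y)_\zeta$ whenever $\gamma$ is $\ell$-regular and $\gamma'$ is not.

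Let $\mf o$ be the ring of integers in a large finite extension of $\Q_\ell$. The right action of $\G$ on $Z$ is free. So the cochain complex of $Y$ is homotopy equivalent to a finite complex $P$ of finitely generated free $\mf o[\G]$-modules. Lifting a local trivialization of $Z/\G\to\C^*$ represents $\tau$ by a homeomorphism that commutes with the right action. Thus both $\tau$ and the left action of $\gamma$ are induced by $\mf o[\G]$-linear chain endomorphisms of $P$.

The projector onto an eigenspace of $\gamma$ in $H^\bullet(Y)_\zeta$ is a polynomial in $\gamma,\tau$ with coefficients in $\mf o$, because the eigenvalues to be separated are distinct in the residue field. Idempotents lift along surjections of finite $\mf o$-algebras. Hence this eigenspace is the cohomology of a direct summand of $P$, after extension of scalars. Characters of projective $\mf o[\G]$-modules vanish at $\gamma'$, and the claim follows.

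Let $r_\chi\in\Z$ be the number of elements of $E_\chi-E_\circ$ with prime-to-$\ell$ part $\zeta$. By \eqref{eq:mono} and the claim, $\sum_\chi r_\chi\overline{\chi(\gamma)}\chi(\gamma')=0$ for all such $\gamma,\gamma'$. This says that the self-adjoint operator $\chi\mapsto r_\chi\chi$ preserves the class functions supported on $\ell$-regular elements. So it commutes with the orthogonal projection $\pi$ onto them, and $(r_\chi-r_{\chi'})\langle\pi\chi,\chi'\rangle=0$. This proves (b).
\end{proof}

\subsection{The second moment of the roots}

Let $\lie'=[\lie,\lie]$. For an irreducible representation $V$, let $\deg V$ be the integer such that a scalar $u\in G$ acts by $u^{\deg V}$. Define two quadratic forms on $\lie'$ by
\[
Q(a)=\xi_0(a^2x_0),\qquad\kappa_V(a)=\tr_V(a^2)/\dim V.
\]

\begin{prop}\label{prop:moment}
Assume that $(\lie')^\G=0$ and that $V|_\G=\chi$ is irreducible. Write $b_{V,\chi}=\prod_i(s+\alpha_i)$ and $b_f=\prod_i(s+\beta_i)$, and put $c=1+\deg V/n$. Then $Q$ is non-degenerate, and
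\[
\sum_i(\alpha_i-c)^2=\sum_i(\beta_i-1)^2+\tr(Q^{-1}\kappa_V).
\]
\end{prop}

\begin{proof}
Take a maximal compact subgroup $K\supset\G$ and $K$-invariant Hermitian forms on $X$ and $V$, with $|x_0|=1$. As $X\cong\lie$ over $\G$, the space $(X^*)^\G$ is a line. Hence $\xi_0=n\langle\,\cdot\,,x_0\rangle$. Put
\[
I_V(s)=\int_O|f|^{2s}\sum_v|h_v|^2\,e^{-|x|^2}dx,
\]
where $v$ runs over an orthonormal basis of $V$. The sum is single-valued since $\G\subset K$. Up to a constant, $\overline{f(x)}e^{-|x|^2}$ equals $f^*(-\partial)e^{-|x|^2}$. For large $s$ we can integrate by parts, and we find $I_V(s+1)=C\,b_{V,\chi}(s)I_V(s)$ with $C$ independent of $V$.

Write $x=kre^{a/2}x_0$, with $k\in K$, $r>0$, and $a\in\lie'$ Hermitian, and put $u=s+c$. We integrate over $k$ and $r$. Up to a constant, and a function of $u$ that does not depend on $V$, the integral $I_V(s)$ becomes
\[
J_V(u)=\int\frac{\tr_V(e^a)}{\dim V}\,e^{-u\phi(a)}j(a)\,da,\qquad\phi(a)=n\log\langle e^ax_0,x_0\rangle .
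\]
The Jacobian $j$ is smooth and positive, and grows at most exponentially. The function $\phi$ is convex. Since $\xi_0(\lie'x_0)=0$, we have $\phi(a)=Q(a)/2+O(|a|^3)$, and $Q(a)=n|ax_0|^2$ is positive definite. In particular $\phi$ grows at least linearly, and Laplace's method applies. From $\tr_V(e^a)/\dim V=1+\kappa_V(a)/2+O(|a|^3)$ we get
\[
\rho(u):=\frac{J_V(u)}{J_\C(u)}=1+\frac{\tr(Q^{-1}\kappa_V)}{2u}+\frac{C'}{u^2}+O(u^{-3}).
\]
Therefore
\[
\frac{b_{V,\chi}(u-c)}{b_f(u-1)}=\frac{\rho(u+1)}{\rho(u)}=1-\frac{\tr(Q^{-1}\kappa_V)}{2u^2}+O(u^{-3}).
\]
Take logarithms and compare the coefficients of $u^{-2}$.
\end{proof}

\section{Classification on irreducible prehomogeneous vector spaces}\label{sec:class}

Now $X$ is irreducible, so $f$ is irreducible and every character of $G$ is a rational power of $\sigma$. Suppose that $X$ is reduced. By \cite[Proposition 4.1 and the discussion following it]{lor}, every $\chi\in\Lambda(\G)$ is the restriction of a character of $G$, except in the following cases:
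\begin{itemize}
\item[(1)] binary cubics, with $\G=S_3$;
\item[(2)--(5)] pairs of $3\times3$ Hermitian matrices over the complex composition algebra of dimension $1,2,4,8$, with $\G=S_4,S_3,S_3,S_3$ respectively;
\item[(6)] quadruples of $5\times5$ skew-symmetric matrices, with $\G=S_5$ (see \cite{wy}).
\end{itemize}
In these six cases $O=X\setminus D$. Moreover, $\lie=\mf e_0$ and $X=\mf e_1$ for a $\Z$-graded simple Lie algebra $\mf e$, of type $G_2,F_4,E_6,E_7,E_8,E_8$ respectively. We write $z\in\mf e_0$ for the grading element.

\subsection{Quadruples of $5\times5$ skew-symmetric matrices}

Let $X=A\oo\bigwedge^2W$ with $\dim A=4$ and $\dim W=5$, so that $G=(\GL(A)\times\GL(W))/\{(u^{-2},u)\}$. The standing assumptions of Section \ref{sec:finite} hold, with $n=40$. We abbreviate
\[
[a_1,\dots,a_k]_d=\prod_i\Big(s+\frac{a_i}{d}\Big).
\]
The $b$-function of $f$ is \cite{ozeki,yano}, \cite[Appendix]{preh}
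\begin{equation}\label{eq:bf}
b_f(s)=(s+1)^8\,[2,4]_3^4\,[3,5]_4^4\,[5,7]_6^4\,[7,9,11,13]_{10}^2 .
\end{equation}
The characters of $G$ are the powers of $\epsilon=(\det A)^5(\det W)^8$, and $\epsilon^2=\sigma$. Put
\[
V_4=A\oo\det A\oo(\det W)^2,\qquad V_5=W\oo(\det A)^2\oo(\det W)^3.
\]
These are representations of $G$ of degrees $5$ and $8$, with $\det V_4=\epsilon$ and $\det V_5=\epsilon^2$. We label the irreducible representations of $S_5$ by partitions.

\begin{lemma}\label{lem:restrict}
The restrictions of $\epsilon$, $V_4$, $V_5$ to $\G$ are $\sgn$, $(4,1)$, $(3,2)$.
\end{lemma}

\begin{proof}
If $\epsilon|_\G$ were trivial, then $\sqrt f$ would be a rational function. So $\epsilon|_\G=\sgn$. Let $a,b$ be the characters of $V_4,V_5$ on $\G$; they take integer values. We have $X=V_4\oo\bigwedge^2V_5\oo\epsilon^{-1}$, and $X\cong\lie$ over $\G$. Hence
\[
\sgn(\gamma)\,a(\gamma)\,\frac{b(\gamma)^2-b(\gamma^2)}2=a(\gamma)^2+b(\gamma)^2-1 .
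\]
At a transposition, the determinants force $a=\pm2$ and $b\in\{5,1,-3\}$. The equation leaves $(a,b)=(2,1)$. At a $5$-cycle we have $a\in\{4,-1\}$ and $b\in\{5,0\}$. The equation and the faithfulness of $X$ leave $(a,b)=(-1,0)$. Thus $A_5$ acts non-trivially on both spaces, and $V_4$ restricts to $(4,1)$. At a $3$-cycle we now have $a=1$, so $b\in\{0,-1\}$. A sum of irreducibles of dimensions $4$ and $1$ would give $b=2$. So $V_5$ restricts to an irreducible representation, which is $(3,2)$ by its value at a transposition.
\end{proof}

\begin{theorem}\label{thm:quintic}
In each row of the following table we have $V|_\G=\chi$ and
\[
b_{V,\chi}(s)=(s+1)^8\big(s+\tfrac32\big)^8\,\tilde b(s).
\]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|l}
\chi&V&\deg V&\tilde b(s)\\ \hline
(4,1)&V_4&5&[3,5]_4^4\,[5,7]_6^4\,[11,13,14,16,17,19,22,23]_{15}\\
(3,2)&V_5&8&[5,7]_6^4\,[4,6,7,8]_5^2\,[11,13,17,19]_{12}^2\\
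(3,1,1)&\bigwedge^2V_4&10&[4,5]_3^4\,[5,7]_6^4\,[17,19,21,23,27,29,31,33]_{20}\\
(2,2,1)&V_5^*\oo\epsilon&12&[4,5]_3^4\,[9,11,13,17]_{10}^2\,[11,13,17,19]_{12}^2\\
(2,1,1,1)&V_4^*\oo\epsilon&15&[4,5]_3^4\,[5,7]_4^4\,[29,31,37,41,43,47,49,53]_{30}
\end{array}
\]
The witness representations are exactly the following.
\begin{itemize}
\item[(a)] $(V\oo\epsilon^k)^*$, with $V$ in the table and $k\geq-1$. It is a witness for $\mc S^{\chi\oo\sgn^k}$, with Bernstein--Sato polynomial $b_{V,\chi}(s+k/2)$.
\item[(b)] $\epsilon^{-k}$, with $k\geq0$ or $k$ odd. It is spanned by $f^{k/2}$ and is a witness for $\mc S^{\sgn^k}$, with Bernstein--Sato polynomial $b_f(s+k/2)$.
\end{itemize}
\end{theorem}

We begin with the traces that enter Proposition \ref{prop:moment}. That proposition applies, since $(\lie')^\G=0$ by Lemma \ref{lem:restrict}.

\begin{lemma}\label{lem:trace}
For $V=V_4,\,V_5,\,\bigwedge^2V_4$, the number $\tr(Q^{-1}\kappa_V)$ equals $\frac{31}{40},\,\frac{13}{15},\,\frac{31}{30}$ respectively.
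\end{lemma}

\begin{proof}
The positive pieces of $\mf e=E_8$ are
\[
\mf e_1=X,\quad\mf e_2={\textstyle\bigwedge^2}V_4\oo V_5^*,\quad\mf e_3=V_4^*\oo V_5,\quad\mf e_4={\textstyle\bigwedge^2}V_5^*\oo\epsilon,\quad\mf e_5=V_4,
\]
of dimensions $40,30,20,10,4$. Let $(\ ,\ )$ be the Killing form divided by $60$. It restricts to the trace forms on $\mf{sl}(A)$ and $\mf{sl}(W)$, and $(z,z)=\frac1{30}\sum_{j>0}j^2\dim\mf e_j=20$.

The map $\operatorname{ad}x_0:\mf e_0\to\mf e_1$ is bijective, and by duality so is $\operatorname{ad}x_0:\mf e_{-1}\to\mf e_0$. Hence there is a unique $\mf{sl}_2$-triple $(x_0,2z,y_0)$, and $\G$ fixes it. We have $(x_0,y_0)=\frac12(2z,2z)=40$. As $(X^*)^\G$ is a line, $\xi_0=(\,\cdot\,,y_0)$. It follows that $Q(a)=(\Theta a,a)$, where $\Theta=\operatorname{ad}y_0\operatorname{ad}x_0$ acts on $\mf e_0$.

The eigenvalues of $\Theta$ are $j(j+1)$ for $j=1,\dots,5$. As a representation of $\G$, the $j$-th eigenspace is $\mf e_j-\mf e_{j+1}$. Write $\mathbf4,\mathbf5,\mathbf6$ for $(4,1),(3,2),(3,1,1)$, and use a prime for the twist by $\sgn$. Lemma \ref{lem:restrict} and the character table of $S_5$ give
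\begin{gather*}
\mf{sl}(A)=\mathbf4+\mathbf5+\mathbf6,\qquad\mf{sl}(W)=\mathbf4+\mathbf4'+\mathbf5+\mathbf5'+\mathbf6,\qquad\mf e_1\cong\mf e_0,\\
\mf e_2=\mathbf4+\mathbf4'+\mathbf5+\mathbf5'+2\cdot\mathbf6,\quad\mf e_3=\mathbf4+\mathbf5+\mathbf5'+\mathbf6,\quad\mf e_4=\mathbf4+\mathbf6,\quad\mf e_5=\mathbf4.
\end{gather*}
So the eigenspaces of $\Theta$ are
\[
\begin{array}{c|c|c|c|c}
2&6&12&20&30\\ \hline
\mathbf1+\mathbf4+\mathbf5&\mathbf4'+\mathbf6&\mathbf5+\mathbf5'&\mathbf6&\mathbf4
\end{array}
\]
and the trace of $\Theta^{-1}$ on $\lie'$ is $\frac92+\frac{10}6+\frac{10}{12}+\frac6{20}+\frac4{30}=\frac{223}{30}$.

For $a\in\mf{sl}(A)$, the operator $a^2-\frac14\tr_A(a^2)$ lies in $\mf{sl}(A)$. Since $\xi_0(\lie'x_0)=0$, we get $Q(a)=10(a,a)$. Thus $\Pi\Theta\Pi=10\,\Pi$, where $\Pi$ is the orthogonal projection onto $\mf{sl}(A)$. On each of the isotypic components of types $\mathbf4,\mathbf5,\mathbf6$, the operator $\Theta$ has two eigenvalues $c_1,c_2$. So on that component $\Theta^{-1}=(c_1+c_2-\Theta)/(c_1c_2)$. Therefore
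\[
\tr(\Pi\Theta^{-1})=4\cdot\frac{2+30-10}{60}+5\cdot\frac{2+12-10}{24}+6\cdot\frac{6+20-10}{120}=\frac{31}{10}.
\]
The corresponding trace for $\mf{sl}(W)$ is $\frac{223}{30}-\frac{31}{10}=\frac{13}3$. The three forms $\kappa_V$ are $\frac14$ of the trace form on $\mf{sl}(A)$, $\frac15$ of that on $\mf{sl}(W)$, and $\frac13$ of that on $\mf{sl}(A)$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quintic}]
The restrictions to $\G$ follow from Lemma \ref{lem:restrict}. All seven irreducible representations of $S_5$ occur, so Proposition \ref{prop:cong} applies. The last two rows follow from the first two by (F3) and \eqref{eq:twist}, which replace a factor $s+\alpha$ by $s+\frac52-\alpha$.

Consider one of the first three rows, and write $b_{V,\chi}=\prod_i(s+\alpha_i)$. The number $c$ is $\frac98$, $\frac65$, $\frac54$ respectively. By \eqref{eq:bf} we have $\sum_i(\beta_i-1)^2=\frac{181}{90}$. Proposition \ref{prop:moment} and Lemma \ref{lem:trace} give
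\begin{equation}\label{eq:target}
\Sigma:=120^2\sum_i(\alpha_i-c)^2=40120,\quad41440,\quad43840\qquad\text{respectively}.
\end{equation}

Let $n_d$ be the number of $\alpha_i$ of order $d$ in $\Q/\Z$. By Proposition \ref{prop:cong}(a), all classes of order $d$ occur equally often. Hence
\begin{equation}\label{eq:bound}
\Sigma\geq\sum_dn_d\,q_d,
\end{equation}
where $q_d$ is the average of $120^2\operatorname{dist}(c,a+\Z)^2$ over the classes $a$ of order $d$. Equality holds only if each $\alpha_i$ is a closest point to $c$ in its class. The values that we need are
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccc}
d&1&2&3&4&5&6&10&12&15&20\\ \hline
c=9/8&225&2025&1825&1125&1485&625&&&1015&\\
c=6/5&576&1296&1696&1476&1296&976&&1036&&\\
c=5/4&900&900&1300&1800&1260&1300&1260&&&1080
\end{array}
\]

Next we apply Proposition \ref{prop:cong}(b). We take $\chi'$ trivial for $\ell=2,5$, and $\chi'=\sgn$ for $\ell=3$. The polynomial $b_f(s)$ has eight roots of each order $1,3,4,6,10$. The polynomial $b_f(s+\frac12)$ has eight roots of each order $2,3,4,5,6$. So the prime-to-$\ell$ parts of the orders are as follows, each entry standing for eight roots:
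\[
\ell=2:\ \ 1,1,3,3,5;\qquad\ell=3:\ \ 1,2,2,4,5;\qquad\ell=5:\ \ 1,2,3,4,6.
\]

For $\chi=(4,1)$ we use $\ell=3,5$, where the sums in Proposition \ref{prop:cong}(b) are $-40$ and $24$. The two lists force, for some $j\geq0$,
\[
n_2=n_4=n_6=8,\qquad n_3=n_5=j,\qquad n_1=n_{15}=8-j.
\]
Then \eqref{eq:bound} reads $\Sigma\geq40120+2070j$.

For $\chi=(3,2)$ we use $\ell=2,3$, where the sums are $-15$ and $40$. For some $j,k\geq0$ we get
\begin{gather*}
n_5=8,\qquad n_3=j,\quad n_1=8-j,\qquad n_4=k,\quad n_{12}=8-k,\\
n_2=8+j-k,\qquad n_6=8-j+k.
\end{gather*}
Then $\Sigma\geq41440+1440j+120k$.

For $\chi=(3,1,1)$ we use $\ell=2,5$, where the sums are $30$ and $-24$. For some $j,k\geq0$ we get
\begin{gather*}
n_3=n_6=8,\qquad n_5=j,\quad n_1=8-j,\qquad n_{10}=k,\quad n_2=8-k,\\
n_4=j+k,\qquad n_{20}=8-j-k.
\end{gather*}
Then $\Sigma\geq43840+1080(j+k)$.

Comparing with \eqref{eq:target}, we see in all three cases that the parameters $j,k$ vanish and that \eqref{eq:bound} is an equality. Each class that occurs has a unique closest point to $c$. These points are the numbers in the table.

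It remains to list the witness representations, using (F2). A representation of $G$ that is irreducible over $S_5$ has dimension at most $6$. So it is a power of $\epsilon$, or $V\oo\epsilon^k$ with $V$ in the table. Let $\psi$ be its restriction to $\G$, and let $h\neq0$ lie in the corresponding component of $\mc S^\psi(*D)$. By (F1) and \eqref{eq:twist}, the polynomial $b_h$ is as stated. We must decide when $h\in\mc S^\psi$. This is clear if $\psi$ is trivial, as then $\mc S^\psi=\C[X]$.

Otherwise, $f^jh\in\mc S^\psi$ for large $j$. So $h\in\mc S^\psi$ if $b_h$ has no root in $\Z_{\geq0}$. If $b_h$ has such a root $\beta$, it is the only integer root. By \cite[Lemma 1.19]{lor}, the element $f^\beta h$ then generates $\mc S^\psi(*D)$, while $f^{\beta+1}h$ does not. Thus $h$ generates a module that is not simple, and $h\notin\mc S^\psi$. Reading off the integer roots gives (a) and (b).
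\end{proof}

\begin{remark}
By \cite[Lemma 1.20]{lor}, the table also gives the set of roots modulo $\Z$ of $b_h(s)$ for every non-zero $h\in\mc S^\chi(*D)$. We first guessed these classes from the degrees of the unipotent characters of $E_8$, following the relation between $b$-functions and generic degrees suggested by Gyoja and Kawanaka. That relation is not used in the proof.
\end{remark}

\subsection{Arbitrary weights in the cases (1)--(6)}

We now show that Theorem \ref{thm:product} reaches every $\chi$.

\begin{lemma}\label{lem:star}
The spaces (1)--(6) satisfy $(*)$.
\end{lemma}

\begin{proof}
Identify $X^*$ with $\mf e_{-1}$ by the Killing form $(\ ,\ )$. Then $\xi(\lie x)=0$ means $[x,\xi]=0$, and $d\sigma$ is a positive multiple of $(z,\,\cdot\,)$. Take such a pair with $f(x)=0$. Choose an $\mf{sl}_2$-triple $(x,h,y)$ with $h\in\mf e_0$ and $y\in\mf e_{-1}$, taking $h=y=0$ if $x=0$. Put $\beta=h-2z$.

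We have $[\beta,x]=0$. Hence $(\beta,h)=0$, and $(2z,\beta)=-(\beta,\beta)\leq0$, so that $d\sigma(\beta)\leq0$. Since $[x,\xi]=0$, the element $\xi$ is a sum of eigenvectors of $h$ with eigenvalues $\geq0$. These have eigenvalues $\geq2$ for $\beta$. For $F$ as in $(*)$ and $t>0$ we get
\[
|F(x,\xi)|=e^{tm\,d\sigma(\beta)}\,|F(x,e^{-t\beta}\xi)|\leq|F(x,e^{-t\beta}\xi)|.
\]
As $t\to\infty$, the right side tends to $|F(x,0)|=0$.
\end{proof}

\begin{lemma}\label{lem:span}
In the cases (1)--(6), the $\theta_\nu$ and their twists by characters of $G$ span the representation ring of $\G$ over $\Q$.
\end{lemma}

\begin{proof}
We specify cocharacters that vanish on no $\mu_i$. A small perturbation makes them regular without changing $U$. In each case only finitely many translates $gU$ will contain $x_0$. Let $P\supset B$ be the stabilizer of $U$. Then $\theta_\nu$ is the permutation representation on these translates, multiplied by the Euler characteristic of $P/B$. The permutation action is transitive, because $G\times_PU$ is irreducible. We write $\pi_r$ for it when there are $r$ translates. The choice $U=X$ gives $\pi_1$.

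In case (1), let $U$ consist of the cubics divisible by a fixed linear form. This gives $\pi_3$.

In the cases (2)--(5), write $X=\C^2\oo J$. Let $\nu$ have weight $2$ on the upper left $2\times2$ block $J_2\subset J$, weight $0$ on the last diagonal entry, and weight $1$ on the other entries. With weights $(-\frac32,\frac12)$ on $\C^2$ we get $U=J_2\oplus J$. The pencil $x_0$ has three singular members, each of rank two. An element $x$ of rank two lies in a unique translate of $J_2$, namely the image of its quadratic representation $y\mapsto xyx$. So we get $\pi_3$. In case (2), the weights $(-\frac12,-\frac12)$ give the pencils of conics through a fixed point. The four base points of $x_0$ then give $\pi_4$.

In case (6), let $\nu$ have weights $(3,3,2,2,0)$ on $W$, and one of
\[
(-\tfrac{11}2,0,0,0),\qquad(-\tfrac72,-\tfrac72,0,0),\qquad(-\tfrac{11}2,-\tfrac72,0,0)
\]
on $A$. Let $W_i\subset W$ be spanned by the first $i$ basis vectors. Then $U$ consists of the quadruples $(\omega_1,\dots,\omega_4)$ with, respectively,
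\[
\omega_1\in{\textstyle\bigwedge^2}W_2;\qquad\omega_1,\omega_2\in{\textstyle\bigwedge^2}W_4;\qquad\omega_1\in{\textstyle\bigwedge^2}W_2,\ \ \omega_2\in{\textstyle\bigwedge^2}W_4 .
\]
The projective space $\mathbb P^3$ spanned by $x_0$ meets the Grassmannian of planes in $W$ transversally in five points. No three are collinear, since the Grassmannian is cut out by quadrics. A line of this $\mathbb P^3$ that lies in a translate of $\mathbb P(\bigwedge^2W_4)$ meets the Pfaffian quadric there in two of the five points. Conversely, the planes given by two of the points are transversal, since the line joining them is not in the Grassmannian. So they span a unique $4$-dimensional subspace. The three choices therefore give the actions $\pi_5,\pi_{10},\pi_{20}$ of $S_5$ on points, unordered pairs, and ordered pairs.

The $2$-dimensional irreducible representation of $S_3$ or $S_4$ is $\pi_3-\pi_1$. Furthermore,
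\begin{gather*}
(3,1)=\pi_4-\pi_1,\qquad(4,1)=\pi_5-\pi_1,\qquad(3,2)=\pi_{10}-\pi_5,\\
(3,1,1)=\pi_{20}-\pi_{10}-\pi_5+\pi_1 .
\end{gather*}
The remaining irreducibles are twists of these, or of $\pi_1$, by $\sgn$. The latter is the restriction of the character of $\sqrt f$, by \cite[Section 4]{lor} and Lemma \ref{lem:restrict}.
\end{proof}

\subsection{Castling transforms}

Every irreducible prehomogeneous vector space arises from a reduced one by finitely many castling transforms \cite{saki}. This leads to the general statement.

\begin{theorem}\label{thm:all}
Let $X$ be any irreducible prehomogeneous vector space with $D\neq\emptyset$, and let $\chi\in\Lambda(\G)$. There are admissible cocharacters $\nu_i$, characters $\epsilon_i=\sigma^{a_i}$ of $G$, and rational numbers $r_i$, such that $\chi=\sum_ir_i\,\theta_{\nu_i}\oo\epsilon_i$. For every finite dimensional rational representation $V$ of $G$, we then have
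\[
b_{V,\chi}(s)=\prod_ib_{V\oo\epsilon_i^{-1},\,\theta_{\nu_i}}(s+a_i)^{\,r_i},
\]
where each factor is given by \eqref{eq:exponent} and Theorem \ref{thm:product}. In particular, all roots of $b_{V,\chi}$ are rational.
\end{theorem}

\begin{proof}
The formula follows from the first assertion by \eqref{eq:twist}. For reduced spaces, the first assertion follows from Lemmas \ref{lem:star} and \ref{lem:span} in the cases (1)--(6), and by taking $U=X$ in all other cases. We show that the properties used are preserved by castling.

Let $G_0\subset\SL(L)$ be connected and semisimple, with $\dim L=n_1+n_2$ and $n_1,n_2>0$. Put $X_1=\Hom(\C^{n_1},L)$ and $X_2=\Hom(\C^{n_2},L^*)$, and let $G_i$ be the image of $G_0\times\GL_{n_i}$ in $\GL(X_i)$. Let $Y\subset L$ be a generic subspace of dimension $n_1$. Both generic stabilizers equal the stabilizer $H$ of $Y$ in $G_0/(G_0\cap\C^*)$. The two basic semi-invariants are the same polynomial in the Pl\"ucker coordinates of $Y$, or equivalently of $Y^\perp$. Hence the condition $O=X\setminus D$ is preserved. The characters of $G_1$ and of $G_2$ both restrict to the characters $(\det Y)^k$ of $H$, for those $k$ for which $G_0\cap\C^*$ acts trivially. So the set of these restrictions is preserved.

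Next consider $(*)$. Write $(x,\xi)\in X_1\times X_1^*$ with $\xi:L\to\C^{n_1}$. By the first fundamental theorem for $\GL_{n_1}$, a semi-invariant as in $(*)$ is a polynomial in the maximal minors of $x$ and the entries of $\eta=x\xi$, homogeneous of positive degree in the minors. By reductivity, this polynomial can be chosen $G_0$-invariant. It vanishes unless $x$ is injective, say with image $Y'$. In that case the condition $\xi(\lie x)=0$ becomes
\[
\operatorname{im}\eta\subset Y'\subset\ker\eta,\qquad\tr(\eta\,\lie_0)=0 .
\]
So $(*)$ says that every $G_0$-invariant polynomial on $\bigwedge^{n_1}L\times\End L$, homogeneous of positive degree on the first factor, vanishes at all such $(Y',\eta)$ with $f(Y')=0$. This statement is symmetric under $(Y',\eta)\mapsto(Y'^\perp,{}^t\eta)$.

Finally, we compare the spans of the $\theta_\nu$. Fix the component $\nu_0$ of $\nu$ in $G_0$. It defines a Borel subgroup $B_0$ and a filtration $0=L_0\subset L_1\subset\dots\subset L_m=L$ by decreasing weights. As the other component of $\nu$ varies, $U$ runs over the spaces $\{x:x(e_i)\in L_{j_i}\}$, for all non-decreasing sequences $\mathbf j=(j_1,\dots,j_{n_1})$. The variety $\mc B_\nu$ consists of the pairs of a point $gB_0$ and a complete flag $Y_\bullet$ in $Y$ with $Y_i\subset gL_{j_i}$. It is empty if $j_1=0$.

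Stratify $G_0/B_0$ by the sequence $\mathbf k$ defined by $k_i=\min\{j:\dim(Y\cap gL_j)\geq i\}$. Let $\zeta_{\mathbf k}$ be the alternating sum of the compactly supported cohomology groups of the stratum, as a virtual representation of $\G$. Over this stratum, $\mc B_\nu$ is empty unless $\mathbf k\leq\mathbf j$ entrywise. In that case it is an $H$-equivariant tower of projective bundles. Hence
\[
\theta_\nu=\sum_{\mathbf k\leq\mathbf j}\ \prod_{i=1}^{n_1}\big(\#\{l:k_l\leq j_i\}-i+1\big)\cdot\zeta_{\mathbf k}.
\]
This system is triangular with positive diagonal entries. So the $\theta_\nu$ with the given $\nu_0$ have the same rational span as the $\zeta_{\mathbf k}$. The subspace $Y^\perp\subset L^*$ defines the same stratification of $G_0/B_0$. Therefore the span is the same for $X_1$ and $X_2$.
\end{proof}

\end{document}
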